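\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theo]{Remark}
\newtheorem{Defn}[Theo]{Definition}

\begin{document}
\title{Finite $p$-Groups of Zassenhaus Type $(3,7)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Golod-Shafarevich inequality leaves three possible presentation types for a finite non-cyclic $p$-tower group over a quadratic imaginary field. It has been open whether any finite $p$-group has the last of these, type $(3,7)$. We show that finite Schur $\sigma$-groups of this type exist for $p=11$ and for all but finitely many other primes. We also raise McLeman's lower bound on their order from $p^{23}$ to $p^{98}$, and show that for large $p$ most such presentations define groups of order at most $p^C$, with $C$ an absolute constant.
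\end{abstract}
\maketitle

\section{Introduction}

The Golod-Shafarevich inequality severely restricts the Galois group of a finite $p$-class field tower over a quadratic imaginary number field. For odd $p$, Koch and Venkov (\cite{KV}) showed that such a group is cyclic or has two generators and two relations, of levels $(3,3)$, $(3,5)$ or $(3,7)$. The first two types occur. For the third the inequality only barely holds, and no finite $p$-group of that type was known. Extending work of Skopin, McLeman (\cite{Mc}) used his Golod-Shafarevich equality to show that for $p>7$ such a group, with abelianization $(p^a,p^b)$, has order at least $p^{21+a+b}$. Ahlqvist and Pink (\cite{AP}) recently recorded the existence of a finite Schur $\sigma$-group of type $(3,7)$ as still unknown.

Our principal result (Theorem \ref{exist}) is that these groups exist, with every abelianization $(p^a,p^b)$, for $p=11$ and for all larger primes with fewer than $3000$ exceptions. The proof rests on one finite computation with a Lie algebra over $\F_{11}$, given in Section 3. In Section 4 we pass to groups and then bound their order from both sides. Theorem \ref{lower} replaces McLeman's bound by $p^{92+a+b}$, and by $p^{98}$ when that is larger. Theorem \ref{upper} shows that the exponent $98$ cannot be replaced by an unbounded function of $p$.

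\section{Background}

Let $p$ be an odd prime. A \emph{Schur $\sigma$-group} is a finitely generated pro-$p$-group with equal generator and relation ranks, finite abelianization, and an involution $\sigma$ inverting the abelianization. The $p$-tower group of a quadratic imaginary field is one (\cite{KV}).

For a finitely generated pro-$p$-group $G$, let $I$ be the augmentation ideal of $\F_p[[G]]$, and let $G_n=\{g\mid g-1\in I^n\}$ be the Zassenhaus filtration. We use the following standard facts.

\begin{Theo}[Jennings, Lazard; \cite{DDMS}, Chapters 8, 11 and 12]\label{JL}
We have $G_n=\prod_{ip^j\geq n}\gamma_i(G)^{p^j}$. The restricted Lie algebra $\bigoplus G_n/G_{n+1}$ is generated in degree one, and its restricted enveloping algebra is $\gr\F_p[[G]]$. If $G_n=G_{n+1}$ for some $n$, then $G$ is $p$-adic analytic.
\end{Theo}

We also use the Lazard correspondence (\cite{La}) between finite $p$-groups and nilpotent Lie rings of $p$-power order, both of class less than $p$. It respects automorphisms and matches normal subgroups with ideals.

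Throughout, $F$ is the free pro-$p$-group on $g_1,g_2$, and $\sigma$ is the automorphism inverting both generators. Angle brackets around relations denote closed normal closure.

\begin{Defn}
The group $F/\langle\rho_1,\rho_2\rangle$ has \emph{Z-type $(3,7)$} if $\rho_1\in F_3\setminus F_4$ and $\rho_2\in F_7\setminus\langle\rho_1\rangle F_8$.
\end{Defn}

\begin{Remark}\label{auto}
If $F/\langle\rho_1,\rho_2\rangle$ is finite and $\rho_i\in F_{m_i}$, then $1-2t+t^{m_1}+t^{m_2}>0$ on $(0,1)$. This is Koch's form of the Golod-Shafarevich inequality (see \cite{Mc}). It fails at $t=0.69$ for $(m_1,m_2)=(4,7)$ and $(3,8)$. Hence a finite group defined by $\rho_1\in F_3$ and $\rho_2\in F_7$ automatically has Z-type $(3,7)$.
\end{Remark}

For a pro-$p$-group $Q$ with involution $\sigma$, write $Q^+$ for the fixed subgroup and $Q^-$ for the set of inverted elements. The map $u\mapsto u\sigma(u)^{-1}$ induces a bijection $Q/Q^+\to Q^-$. Thus Haar measure gives a probability measure on $F^-$ whose image is uniform on $Q^-$ for every finite $\sigma$-equivariant quotient $Q$. A random pair in $(F^-)^2$ is the model for the relations of a tower group proposed by Boston, Bush and Hajir (\cite{BBH}).

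\section{A Nilpotent Lie Algebra}

Let $\mf n$ be the free Lie ring on $y$ and $z$, of degrees $1$ and $2$. Put
\begin{align*}
Y=\ad y,\qquad Z=\ad z,\qquad w_k=Y^kz,\qquad W_k=\ad w_k=\sum_j(-1)^j\binom kjY^{k-j}ZY^j.
\end{align*}
Define derivations $D$ and $E$, of degrees $1$ and $3$, by $Dy=z$, $Dz=0$, $Ey=0$, $Ez=w_3$. Set
\begin{align*}
\alpha=w_5-[z,w_3],\qquad \beta=\sum_{j=0}^4D^{4-j}ED^j\alpha.
\end{align*}
These have degrees $7$ and $14$. Let $L=\bigoplus L_n$ be the quotient of $\mf n$ by the ideal generated by all $D^i\alpha$ and $D^i\beta$. Let $\widehat L=\Z x\ltimes L$, where $x$ has degree $1$ and acts as $D$. It is generated by $x$ and $y$.

The relation $\beta$ comes for free from a suitable pair of inhomogeneous relations. Writing $z=[x,y]$, consider the Lie polynomials
\begin{align*}
f_1=[x,z]-w_3,\qquad f_2=w_5-[z,w_3].
\end{align*}
All their terms have odd degree, and their lowest degrees are $3$ and $7$.

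\begin{Lemma}\label{transfer}
Let $M=M_1\supset M_2\supset\cdots$ be a filtered Lie algebra over a field $k$. Suppose $x,y\in M$ satisfy $f_1(x,y)\in M_6$ and $f_2(x,y)\in M_{10}$. Then the subalgebra of $\gr M$ generated by the classes of $x,y$ in $M_1/M_2$ is a quotient of $\widehat L\otimes k$.
\end{Lemma}
\begin{proof}
The relations $[x,z]=0$ and $\alpha=0$ clearly hold in $\gr M$. For $u\in\mf n_n$, evaluated in $M$, the Leibniz rule gives $[x,u]\equiv(D+E)u\pmod{M_{n+4}}$. Therefore
\begin{align*}
0\equiv(\ad x)^5f_2\equiv(D+E)^5\alpha\equiv D^5\alpha+\beta\pmod{M_{15}}.
\end{align*}
Each application of $D$ removes a letter $y$, and brackets in $z$ alone vanish, so $D^5\alpha=0$ in $\mf n$. Thus $\beta=0$ in $\gr M$.
\end{proof}

\begin{Prop}\label{calc}
We have $L_{20}\otimes\F_{11}=0$ and $\dim\widehat L\otimes\F_{11}\leq94$.
\end{Prop}
\begin{proof}
We work modulo $11$ and construct spanning lists $e_{n,1},e_{n,2},\ldots$ of the $L_n$. Their linear independence is never needed. Start with $e_{2,1}=z$ and $e_{3,1}=w_1$, both killed by $D$. For $n\geq4$, the space $L_n$ is spanned by the symbols
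\begin{align*}
\mathtt{y}i=Ye_{n-1,i},\qquad \mathtt{z}j=Ze_{n-2,j}.
\end{align*}
We eliminate symbols using $\alpha=0$, $\beta=0$, and three kinds of identities.
\begin{itemize}
\item[(D)] Apply $D$ to each elimination equation of degree $n-1$, expanding both sides by $DYe=Ze+YDe$ and $DZe=ZDe$.
\item[(S)] Use $(\ad u)u=0$, with $\ad u$ expanded as a polynomial in $Y$ and $Z$. We take $u=w_0,w_1,w_2,w_3$ in degrees $4,6,8,10$. In degree $12$ we take $w_4$, $[z,w_2]$ and their sum. In degree $18$ we take $[w_i,[z,w_{3-i}]]$ for $i=0,1,2$.
\item[(R$i$)] Use $(\ad\alpha)e_{n-7,i}=0$, that is, $(W_5-ZW_3+W_3Z)e_{n-7,i}=0$.
\end{itemize}
A word in $Y$ and $Z$ is evaluated from the right using the lower degrees, and its leftmost letter then produces a combination of the symbols. So each identity is a linear equation in the symbols.

The table records the solutions. In row $n$, the entry \texttt{e:} lists the retained symbols $e_{n,1},e_{n,2},\ldots$ in order, with a dash denoting a range. The equations express the other symbols in terms of these. Vectors are written as strings of digits, with $\mathtt X=10$ and leading zeros omitted. For example, \texttt{z1=499} in row $9$ means $Ze_{7,1}=4e_{9,2}+9e_{9,3}+9e_{9,4}$. The entry \texttt{D:} lists the vectors $De_{n,i}$ in the coordinates of row $n+1$.

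{\small
\begin{verbatim}
 4 e: y1            z1=0                D: 1
 5 e: y1 z1                             D: 2 0
 6 e: y1 y2         z1=1                D: 210 1
 7 e: y2 z1 z2      y1=10               D: 11 2 0
 8 e: y2 y3 z2      y1=802 z1=509       D: 245 1 1
 9 e: y1-y3 z3      z1=499 z2=225       D: 2415 X 7 0
10 e: y2 y3 z1 y4   y1=2475 z2=9 z3=6   D: X10 701 24 0
11 e: y1-y4 z2 z3   z1=97XX5X z4=0
   D: 73244 84X64 2410 1 X 7
12 e: y1 y4-y6 z3 z4
   y2=335232 y3=32347 z1=82244 z2=14964
   D: 73241400 110 9X9 701 990 0
13 e: y1-y5 z1 y6 z4 z6
   z2=25763933 z3=97X014X z5=XX9
   D: 786382X 1101 764X 9X27 5167 4902 0 0 0
14 e: y1-y3 y6-y9 z2
   y4=24090X2 y5=940231X z1=435670X
   z3=976X z4=2X17 z5=7367 z6=0
   D: X3X918X08 110110 764X01 523186 0 0 0 0
15 e: y2-y8 z2 z3
   y1=79885105 z1=364646008 z4=X53224 z5=XXX994
   z6=143X86 z7=0 z8=0 z9=0
   D: 70026001 764X0110 90X5XXX8 7 3 1 0 X 5
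16 e: y2 y4-y9 z3 z7
   y1=862206497 y3=X6X127256 z1=419384718
   z2=6X015001 z4=497424X8 z5=7 z6=3 z8=0
   D: 14138899557 71000 98020 10100 60019 X0010 50001 80403 0
17 e: y3-y9 z4 z6 z8 z9
   y1=35525832965 y2=827544XX973 z1=77153362410
   z2=58811155808 z3=41881149151 z5=68020 z7=60019
   D: 634517 440X02 816394 778423 54XX72 480630 0 0 0 0 0
18 e: y2 y7-y11 z2
   y1=9406XX6 y3=X6821X6 y4=758113X y5=3312286 y6=3322927
   z1=7115269 z3=864317 z4=34XX02 z5=216204 z6=878323
   z7=4XX62 z8=787600 z9=0
   D: 559918 30 72 10 1 40 62
19 e: y2 y5-y7 z9 z10
   y1=978749 y3=77639X y4=913631 z1=446895 z2=607691
   z3=312335 z4=676294 z5=20X811 z6=X89364 z7=30 z8=72 z11=40
20 e: y1-y4 y6
   y5=9 z1=66226 z2=0 z3=5 z4=1 z5=0 z6=6 z7=5
\end{verbatim}
}

Rows $4$ and $6$ come from (S), and row $7$ from $\alpha=0$. Each later row is obtained by Gaussian elimination from the following equations. The listed identities (S) and (R$i$), together with $\beta$ in degree $14$, are independent modulo (D).
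\begin{center}\small
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|ccccccccccccc|}\hline
$n$&8&9&10&11&12&13&14&15&16&17&18&19&20\\\hline
rank of (D)&1&2&2&2&1&3&3&6&5&5&4&9&8\\
number of (S)&1&&1&&3&&&&&&3&&\\
$i$ in (R$i$)&&&&&&&1,2,3&1,2&1,2,4&3,4&1--6&4,5,6&\\\hline
\end{tabular}
\end{center}

For example, consider degree $12$. Up to scalars, the equations from (D), from $w_4$, from $[z,w_2]$, and from the cross term in their sum have coefficient vectors
\begin{align*}
\mathtt{000224\,2419},\quad\mathtt{X41924\,2475},\quad\mathtt{000502\,3485},\quad\mathtt{69X40X\,1828}
\end{align*}
with respect to $\mathtt{y1},\ldots,\mathtt{y6},\mathtt{z1},\ldots,\mathtt{z4}$. Solving them gives row $12$.

To evaluate $\beta$, put $v_j=ED^j\alpha/j!$. In degree $14$ the equations (D) give $\mathtt{z6}=0$, so $D^3L_{11}=0$ and $\beta=2D^2v_2+6Dv_3+24v_4$. The element $v_j$ is the coefficient of $t^j$ in
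\begin{align*}
E\big((Y+tZ)^4w_1-Z(Y+tZ)^2w_1\big).
\end{align*}
This gives $v_2=\mathtt{384260}$ and $v_3=\mathtt{395X2953}$. Modulo (D) we also get
\begin{align*}
v_4&=2\,\mathtt{y7}+\mathtt{y8}+\mathtt{y9}+2\,\mathtt{z3},\\
\beta&=8\,\mathtt{y7}+5\,\mathtt{y8}+9\,\mathtt{y9}+4\,\mathtt{z2}+4\,\mathtt{z3}.
\end{align*}
Thus $\beta=0$ is the equation \texttt{z3=976X}.

Row $20$ uses only (D). In its five coordinates, the identities (R$i$) for $i=2,7,8,9,3$ say that the vectors
\begin{align*}
\mathtt{61416},\quad\mathtt{59366},\quad\mathtt{81230},\quad\mathtt{X8781},\quad\mathtt{7260X}
\end{align*}
vanish. The first four span the hyperplane orthogonal to $(7,1,2,9,1)$, and the fifth lies outside it. Hence $L_{20}\otimes\F_{11}=0$.

Since $\widehat L$ is generated in degree one, all higher degrees vanish too. The dimensions of $\widehat L\otimes\F_{11}$ in degrees $1,\ldots,19$ are at most
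\begin{align*}
2,1,1,1,2,2,3,3,4,4,6,6,9,8,9,9,11,7,6,
\end{align*}
and these sum to $94$.
\end{proof}

\begin{Cor}\label{n0}
We have $\dim\widehat L\otimes\Q\leq94$. The group $L_{20}$ is finite, and its order $n_0$ is prime to $11$ and has fewer than $3000$ prime divisors.
\end{Cor}
\begin{proof}
Each $L_n$ is finitely generated, so only the last claim needs proof. By Witt's formula $\mf n_{20}$ has rank $750$. Embed it in the free associative ring on $y,z$, and measure size by the sum of the absolute values of the coefficients. Then $\alpha$ has size $48$. In forming a term of $D^i\beta$, the map $E$ multiplies size by at most $48$, and all the maps $D$ together by at most $8!$. A bracket with $y$ or $z$ at most doubles size. So the relations of degree $20$ are spanned by vectors of size at most
\begin{align*}
\max(48\cdot5!\cdot2^{13},\ 5\cdot48^2\cdot8!\cdot2^6)<10^{11}.
\end{align*}
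Hadamard's inequality gives $n_0<10^{8250}$. Thus $n_0$ has fewer than $2750$ prime divisors above $1000$, and there are $168$ primes below $1000$.
\end{proof}

\section{Groups of Z-Type $(3,7)$}

\subsection{Existence}

Obtaining finite $p$-groups with few relations from nilpotent Lie algebras is an old idea (see \cite{Wi}). We first show that our groups are analytic, and then that infinite analytic groups have measure zero. Pink (\cite{Pi}) follows this plan for Z-type $(3,3)$. The count of surjections in the next proof is the moment calculation of Boston and Wood (\cite{BW}).

\begin{Lemma}\label{null}
The pairs $(\rho_1,\rho_2)\in(F^-)^2$ for which $G=F/\langle\rho_1,\rho_2\rangle$ is infinite and analytic, with finite abelianization, lie in a set of measure zero.
\end{Lemma}
\begin{proof}
Given such a $G$, choose an infinite $\sigma$-equivariant quotient of least dimension and divide it by its largest finite normal subgroup. In the resulting group $Q$, every non-trivial closed normal $\sigma$-stable subgroup is open. The center of $Q$ is not open, since otherwise $Q'$ would be finite by Schur's theorem, and so would $Q$. Hence the center is trivial.

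Let $\mf q$ be the Lie algebra of $Q$. If $\sigma$ acted on $\mf q$ as $-1$, then $\Ad(g_i)=\Ad(\sigma g_i)=\Ad(g_i)^{-1}$. As $p$ is odd, $\Ad$ would be trivial and the center open. Hence $\sigma$ fixes a non-zero vector of $\mf q$, and $Q^+$ is infinite.

There are only countably many such pairs $(Q,\sigma)$. If $\mf q$ is semisimple, then $Q\rtimes\{1,\sigma\}$ is a compact open subgroup of $\Aut(\mf q)$. There are countably many choices of $\mf q$, and countably many such subgroups for each. Otherwise $\mf q$ has a non-zero characteristic abelian ideal, so $Q\rtimes\{1,\sigma\}$ is an extension of a finite group by a $\Z_p$-lattice. A finite group has finitely many lattices of each rank (Jordan-Zassenhaus), and each has finite $H^2$.

It remains to show that $G$ maps equivariantly onto a fixed $Q$ with probability zero. Let $\overline Q$ be a finite equivariant quotient of $Q$. There are at most $|\overline Q^-|^2$ equivariant surjections $F\to\overline Q$, and each kills both relations with probability $|\overline Q^-|^{-2}$. So the expected number of equivariant surjections $G\to\overline Q$ is at most $1$. If one exists then at least $m$ do, where $m$ is the number of inner automorphisms of $\overline Q$ induced by $Q^+$. The probability is therefore at most $1/m$. Since $Q^+$ is infinite and $Q$ has trivial center, $m$ is unbounded as $\overline Q$ varies.
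\end{proof}

\begin{Theo}\label{exist}
Let $p>7$ be a prime not dividing the integer $n_0$ of Corollary \ref{n0}, for instance $p=11$. For all $1\leq a\leq b$ there is a finite Schur $\sigma$-group of Z-type $(3,7)$ with abelianization of type $(p^a,p^b)$.
\end{Theo}
\begin{proof}
Let $x,y\in\F_p[[F]]$ be the series $\log g_1$ and $\log g_2$, truncated after degree $9$. Since $9<p$, the logarithm identifies $F/F_{10}$ with the Lie algebra generated by $x,y$ modulo $I^{10}$, and $\sigma$ negates $x$ and $y$ there. Choose $\tau_1,\tau_2\in F'$ with $\log\tau_i\equiv f_i(x,y)\pmod{I^{10}}$.

The elements $\tau_1g_1^{p^a}$ and $\tau_2g_2^{p^b}$ are inverted by $\sigma$ modulo $F_{10}$, because the $f_i$ are odd and $F^p\subset F_{10}$. They are also inverted modulo $F'$. Hence the pairs $(\rho_1,\rho_2)\in(F^-)^2$ congruent to them modulo the open subgroup $F_{10}\cap F'F^{p^{b+1}}$ form a set of positive measure.

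Let $G$ be defined by such a pair. Its abelianization has type $(p^a,p^b)$, and $f_i(x,y)\in I^{10}$ in $\F_p[[G]]$. By Lemma \ref{transfer}, all Lie monomials of degree $20$ in the generators vanish in $\gr\F_p[[G]]$. Since $p\nmid20$, these monomials span $G_{20}/G_{21}$. So $G$ is analytic by Theorem \ref{JL}. By Lemma \ref{null} it is finite for almost every such pair. It is then a Schur $\sigma$-group, and it has Z-type $(3,7)$ by Remark \ref{auto}.
\end{proof}

\subsection{Bounds on the Order}

For large $p$, finiteness is the typical behavior, and the order is uniformly bounded.

\begin{Theo}\label{upper}
There is an absolute constant $C$ with the following property. Choose $(\rho_1,\rho_2)\in(F^-)^2$ at random, conditioned on $\rho_1\in F_3$ and $\rho_2\in F_7$. With probability at least $1-C/p$, the group $F/\langle\rho_1,\rho_2\rangle$ is a finite Schur $\sigma$-group of Z-type $(3,7)$ and order at most $p^C$.
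\end{Theo}
\begin{proof}
Let $\Omega$ be an algebraic closure of $\Q((\pi))$. Let $T$ be the affine space of pairs of Lie polynomials in $x,y$ whose terms have odd degree at most $93$.

Over $\Omega$ there are finitely many non-zero semisimple Lie algebras with involution, $\mf s=\mf s^+\oplus\mf s^-$, of dimension at most $94$. For each, consider the variety of triples $(x,y,q)$ where $x,y\in\mf s^-$ generate $\mf s$, and $q\in T$ satisfies $q(x,y)=0$. For a generating pair, evaluation $T\to(\mf s^-)^2$ is onto. So this variety has dimension at most $\dim T$. The group of automorphisms commuting with the involution has dimension $\dim\mf s^+>0$, and it acts freely on the fibers over $T$. Hence the image in $T$ is not dense. As $(f_1,f_2)+\pi T(\Q)$ is Zariski dense, it contains a point $q=(q_1,q_2)$ which avoids all these images and has independent linear parts.

Let $M$ be the quotient of the completed free Lie algebra on $x,y$ over $\Q[[\pi]]$ by the closed ideal generated by $q_1,q_2$. Lemma \ref{transfer} and Corollary \ref{n0} give $\dim M/\pi M\leq94$. So $M$ is generated over $\Q[[\pi]]$ by at most $94$ Lie monomials. The Lie algebra $M\otimes\Omega$ is perfect and has an involution negating $x$ and $y$. By the choice of $q$ it equals its radical, so it is zero. Thus $M$ has finite dimension over $\Q$. Fix $N\geq\dim_\Q M+8$.

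Let $u$ run through a homogeneous basis of the free Lie ring on $x,y$, and give $\pi^ju$ the weight $j+\deg u$. We work modulo weight $\geq N$. Let $\hat q_1,\hat q_2$ be linear combinations, with indeterminate coefficients $c$, of all $\pi^ju$ with $\deg u$ odd. For $j=0$ we allow only $\deg u\geq3$ in $\hat q_1$ and $\deg u\geq7$ in $\hat q_2$.

Since $\hat q$ specializes to $q$, the quotient it defines over $\Q(c)[\pi]$ has dimension at most $\dim_\Q M$ over $\Q(c)$. So some graded piece of weight less than $N$ is zero, and then so are all later ones. Clearing denominators gives a non-zero $\Delta\in\Z[c]$ such that $\Delta\pi^ju$ lies in the ideal generated by $\hat q_1,\hat q_2$ over $\Z[c,\pi]$ whenever $\pi^ju$ has weight $N-1$.

Now let $p>N$, and let $P_n=\prod_{i+j\geq n}\gamma_i(F)^{p^j}$ be the lower $p$-central series. The Lazard correspondence identifies $F/P_N$ with the free Lie ring modulo weight $\geq N$, where now $\pi=p$. Our random pair becomes $\hat q$, with the coefficients $c$ independent and uniform in $\{0,\ldots,p-1\}$. For large $p$, the Schwartz-Zippel lemma shows that $p\nmid\Delta(c)$ with probability at least $1-(\deg\Delta)/p$. In that case $P_{N-1}$ and $P_N$ have the same image in $G=F/\langle\rho_1,\rho_2\rangle$, so this image is trivial. Thus $|G|\leq|F/P_{N-1}|$, a power of $p$ with exponent independent of $p$. Remark \ref{auto} gives the Z-type. Enlarging $C$ makes the statement vacuous for the remaining primes.
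\end{proof}

For the lower bound we count in a filtration that detects more $p$-th powers than the Zassenhaus filtration does. Let $p>7$. Identify $\Z_p[[F]]$ with the ring of non-commutative power series in $x=g_1-1$ and $y=g_2-1$. Give $x$ and $y$ weight $1$, and give $p$ weight $6$, with leading form $\pi$. Let $F_{(n)}$ consist of the $u\in F$ for which $u-1$ has weight at least $n$. On leading forms, commutators induce the Lie bracket. Since $pn>n+6$, taking $p$-th powers induces multiplication by $\pi$.

For a series $S=\sum_{n\geq1}s_nt^n$, define
\begin{align*}
1-S=\prod_{n\geq1}(1-t^n)^{\ell_n(S)},\qquad \Lambda_N(S)=\sum_{\substack{n\geq1,\ j\geq0\\ n+6j\leq N}}\ell_n(S).
\end{align*}

\begin{Lemma}\label{count}
We have $\log_p|F/F_{(N+1)}|\geq\Lambda_N(2t)$. If a subgroup $K$ of a quotient of $F/F_{(N+1)}$ has a generating list consisting of $s_n$ elements from the image of $F_{(n)}$ for each $n$, then $\log_p|K|\leq\Lambda_N(S)$.
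\end{Lemma}
\begin{proof}
By Witt's formula, $\ell_n(S)$ counts the basic commutators of weight $n$ in generators enumerated by $S$. For the basic commutators $c$ in $g_1,g_2$, the elements $c^{p^j}$ have linearly independent leading forms. This proves the first claim. By Hall's collection process, every element of $K$ is an ordered product of powers of basic commutators in its generators. One of weight $n$ has trivial $p^j$-th power when $n+6j>N$. This proves the second.
\end{proof}

The other ingredient is the identity behind Lemma \ref{transfer}: modulo a cubic relation, $\ad x$ is locally nilpotent. Anick already observed that Lie relations of degrees $3$ and $8$ never give the expected Hilbert series (see \cite{FL}, Section 4).

\begin{Theo}\label{lower}
Let $p>7$, and let $G$ be a pro-$p$-group of Z-type $(3,7)$. Then $|G|\geq p^{98}$ and $|G'|\geq p^{92}$. In particular, $|G|\geq p^{92+a+b}$ if the abelianization has type $(p^a,p^b)$.
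\end{Theo}
\begin{proof}
Every cubic Lie element has the form $[v,[x,y]]$ with $v$ linear. After a change of generators, the leading form of $\rho_1$ is therefore a multiple of $[x,z]$, where $z=[x,y]$. Modulo the ideal it generates, the leading form of $\rho_2\in F^p\gamma_7(F)$ is $r+\pi v$, with $0\neq r\in\mf n_7\otimes\F_p$ and $v$ linear.

The component of $r$ with five letters $y$ is a multiple of $w_5$, and the others have at most three. Put $k=5$ if $w_5$ occurs in $r$, and $k=3$ if not. Then $D^kr=0$, and $(\ad x)^2v=0$ modulo $[x,z]$. So the $k$-fold commutator satisfies
\begin{equation}\label{gain}
[g_1,[g_1,\ldots,[g_1,\rho_2]\ldots]]\in\langle\rho_1\rangle F_{(8+k)}.
\end{equation}

We first bound $h_m=\dim I^m/I^{m+1}$, for $I$ the augmentation ideal of $G$. The algebra $U=\F_p\langle x,y\rangle/([x,z])$ has as a basis the words avoiding $xxy$, so its Hilbert series is $1/(1-2t+t^3)$. It is an enveloping algebra, hence a domain, and $\gr\F_p[[G]]$ is a quotient of $U/Ur$. Thus $h_m\leq H_m$ with
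\begin{equation}\label{H3}
(H_0,\ldots,H_9)=(1,2,4,7,12,20,33,53,86,139).
\end{equation}

If $k=5$ we can do better. Filtering by the number of letters $z$, it suffices to bound $\mf n\otimes\F_p$ modulo the relations $D^iw_5$. Put $u_1=YZw_2$, $u_2=Zw_3$, $u_3=YZ^2w_1$, $u_4=Z^2w_2$ and $u_5=Z^3w_1$. In degrees $8$, $9$ and $10$ respectively, the rules (D) and (S) of Section 3 give
\begin{gather*}
Y(u_1+3u_2)=0,\qquad Zw_4=5Yu_2;\\
Z(u_1+3u_2)=-Y(u_3+7u_4),\qquad Z(u_1-2u_2)=5Yu_4;\\
Z(u_3+7u_4)=-4Yu_5,\qquad Z(u_3-8u_4)=5Yu_5,\qquad 14Y^3u_2=0.
\end{gather*}
These are independent for $p>7$. So the Lie algebra generated by $x,y$ in $\gr\F_p[[G]]$ has dimensions at most $2,1,1,1,2,2,3,3,4,4$ in degrees $1,\ldots,10$. By the Poincar\'e-Birkhoff-Witt theorem, for $k=5$ we may take
\begin{equation}\label{H5}
(H_0,\ldots,H_{10})=(1,2,4,7,12,20,33,53,84,131,202).
\end{equation}

Let $N=17$ if $k=5$, and $N=16$ if $k=3$. Let $K_1$ be the image of $\langle\rho_1\rangle$ in $\overline F=F/F_{(N+1)}$, and let $K_2$ be the image of $\langle\rho_2\rangle$ in $\overline F/K_1$. A word of length $m$ in $x,y$ acts on the Frattini quotient of $K_i$ as an $m$-fold commutator.

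The Frattini quotient of $K_1$ is a cyclic $\F_p[[F/\langle\rho_1\rangle]]$-module. So $K_1$ is generated by the commutators of $\rho_1$ indexed by words avoiding $xxy$. Lemma \ref{count} with $S=t^3/(1-2t+t^3)$ gives
\begin{align*}
\log_p|\overline F/K_1|\geq\sum_{n+6j\leq N}b_n,\qquad\text{where}\quad\prod(1-t^n)^{b_n}=1-2t+t^3.
\end{align*}

Likewise $K_2$ is generated by commutators of $\rho_2$ indexed by words forming a basis of $\gr\F_p[[G]]$. For $m\leq10<p$, right multiplication by $x^k$ from degree $m-k$ to degree $m$ is injective, by Theorem \ref{JL} and the restricted Poincar\'e-Birkhoff-Witt theorem. So $h_{m-k}$ of the $h_m$ words of length $m$ can be chosen to end in $x^k$. By \eqref{gain}, their commutators lie in the image of $F_{(8+m)}$, while the others lie in the image of $F_{(7+m)}$.

The number of generators assigned weight at most $7+m$ is thus $h_0+\cdots+h_m-h_{m-k}$, where terms of negative index are zero. This is non-decreasing in each $h_i$. So we may apply Lemma \ref{count} to $K_2$ with
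\begin{align*}
S_k=t^7(1-t^k+t^{k+1})\sum H_mt^m,
\end{align*}
truncated after degree $N$, using \eqref{H3} for $k=3$ and \eqref{H5} for $k=5$. We have $(b_1,\ldots,b_6)=(2,1,1,1,2,2)$, and the remaining values are as follows.
\begin{center}
\begin{tabular}{|c|ccccccccccc|}\hline
$n$&7&8&9&10&11&12&13&14&15&16&17\\\hline
$b_n$&4&5&8&11&18&25&40&58&90&135&210\\
$\ell_n(S_5)$&1&2&4&7&12&19&32&51&83&131&209\\
$\ell_n(S_3)$&1&2&4&6&11&18&30&48&80&131&\\\hline
\end{tabular}
\end{center}
The quotient $\overline G=(\overline F/K_1)/K_2$ of $G$ therefore satisfies
\begin{align*}
\log_p|\overline G|\geq\sum_{n+6j\leq N}\big(b_n-\ell_n(S_k)\big)=\begin{cases}62+29+7=98&k=5,\\72+24+5=101&k=3.\end{cases}
\end{align*}
Finally $g_i^{p^3}\in F_{(19)}$, so the abelianization of $\overline G$ has order at most $p^6$. Hence $|G'|\geq p^{92}$.
\end{proof}

\section{Concluding Remarks}

Finite tower groups of Z-type $(3,3)$ go back to Scholz and Taussky, and Ahlqvist and Carlson found some of Z-type $(3,5)$ (see the introduction of \cite{AP}). By Theorem \ref{exist}, the remaining type cannot be removed from the Koch-Venkov list by any argument that applies to all Schur $\sigma$-groups. Whether one of our groups is the tower group of a number field remains open.

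Two group-theoretic questions also remain. Theorem \ref{exist} does not cover $p\leq7$ or the divisors of $n_0$, which we have not determined. For a given $p>11$, one can test whether $p\mid n_0$ by computing $L_{20}$ modulo $p$. Secondly, Theorems \ref{upper} and \ref{lower} place the least order of a group of Z-type $(3,7)$ between $p^{98}$ and $p^C$ for all large $p$, but they do not determine the exponent.

\end{document}
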